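\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\Cost}{\mathrm{Cost}}

\title{Near-Optimal Diffusion Auctions on Unknown Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a diffusion auction, the seller reaches most buyers only through invitations from their competitors. Her revenue is at most that of Myerson's auction among all buyers, and no incentive-compatible mechanism attains this bound on every network. Known approximation ratios depend on the valuation distributions or on the network, and they can be arbitrarily close to zero. We give a dominant-strategy incentive-compatible diffusion auction that earns an absolute constant fraction of Myerson's revenue, and of the optimal expected social welfare, on every network and for all independent priors. It knows neither the network nor the number of buyers in advance. When every buyer is small relative to the market, either fraction can be made arbitrarily close to one. In particular, this holds for identical priors on all sufficiently large networks, without ever paying a buyer. For general priors, we prove that payments to buyers are necessary for any constant fraction.
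\end{abstract}

\section{Introduction}

A seller who knows her bidders and the distributions of their valuations can maximize her expected revenue with Myerson's auction \cite{myerson}. A seller who starts from a few contacts in a social network faces a harder task. Suppose that she offers a painting, and that the keenest collector is known to only one of her contacts. If that contact also wants the painting, Myerson's auction gives him good reason to keep the sale secret.

\emph{Diffusion auctions} remove this reason by making it a dominant strategy to bid honestly and to invite all neighbors. The model and the first mechanism without a deficit are due to Li, Hao, Zhao and Zhou \cite{idm}, and a larger class of mechanisms was found in \cite{cdm}. Li, Hao and Zhao \cite{lhz} characterized incentive-compatibility by decoupling a buyer's payment into a payment for winning and a payment for losing. Both must be independent of her bid and nonincreasing in her invitations, and they must differ by her critical bid. This yields the best payments for a \emph{given} monotonic allocation policy (see also \cite{guo}). It does not say which allocation policy the seller should choose.

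Zhang, Zheng and Zhao \cite{zzz} studied that choice for independent priors with monotone hazard rates. They showed that Myerson's revenue is attainable if the number of buyers is known, but that no single mechanism attains it on all networks. They therefore turned to the worst-case ratio over networks, and proposed a mechanism, CWM, whose ratio is positive for fixed priors. This ratio is not an absolute constant. On a path with identical priors CWM earns at most the monopoly price. For an exponential prior truncated to $[0,h]$ that price is at most $1$, whereas Myerson's revenue tends to $h$. For identical priors, Huang et al.\ \cite{huang} obtained the ratio $1-1/\Delta$, where $\Delta$ is the number of the seller's neighbors, and this is vacuous when $\Delta=1$. Bhattacharyya et al.\ \cite{referral} optimize within a restricted class of mechanisms. For social welfare, Zhao \cite{zhao} posed the open question of how much efficiency is compatible with nonnegative revenue, and expected the answer to depend largely on the network and the priors. The recent prior-free guarantee of \cite{pdm} is tied to a known upper bound on valuations: with that bound equal to $1$, a path with valuations $0$ and $x$ yields welfare $x^2$ and no revenue.

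These works leave open whether any diffusion auction has a constant ratio for all networks and all priors. In this paper we show that one does, for \emph{revenue and welfare simultaneously} (Theorem~\ref{constant}). If no buyer is large relative to the market, the ratio for either objective can be made \emph{arbitrarily close to one} (Theorem~\ref{large}). With identical priors this only requires enough buyers, however they are connected, and the seller never pays anyone (Corollary~\ref{iid}). With general priors, a mechanism that never pays has ratio $O(1/\sqrt n)$ on networks with at most $n$ buyers (Proposition~\ref{necessary}). Our constant is very small and we have not optimized it. For general priors, our budget is balanced in expectation only.

The difficulty is that a buyer can hide the part of the network behind her. Whatever utility she would get in the smaller network is a promise that the mechanism must keep in the larger one, and such promises accumulate along paths. Sequential posted prices \cite{hks,chms} avoid this only if they ignore the buyers yet to come. We use the decoupled payments of \cite{lhz} to buy out the promises made in much poorer markets. This is similar in spirit to the rewards in \cite{idm} and to online selling with cancellations \cite{bhk,ennv}. There can be too many promises to buy out, so we also introduce a \emph{diffusion index} that decides who receives one. Almost all buyers in any network have a large index, but only a few buyers on any path can keep a large index while cutting that path.

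Section 2 sets up the model. Section 3 develops the buyout payments and the diffusion index. Section 4 combines them into a near-optimal auction for large markets, and Section 5 treats arbitrary markets.

\section{Preliminaries}

A seller $s$ has one item and is a node of a finite digraph whose other nodes are buyers. Buyer $i$ has a private \emph{type} $(v_i,r_i)$, consisting of her valuation $v_i\ge0$ and her set $r_i$ of out-neighbors. She reports a bid $v_i'\ge0$ and invites a set $r_i'\subseteq r_i$. The \emph{participants} are the buyers reachable from $s$ along the seller's edges and the invitations. We denote their set by $N$.

\begin{defn}
A diffusion auction maps the participants' reports to an allocation $\pi_i\in\{0,1\}$ and a payment $x_i\in\mathbb R$ for each $i\in N$, with $\sum_i\pi_i\le1$. The utility of $i$ is $\pi_iv_i-x_i$, the revenue is $\sum_ix_i$, and the social welfare is $\sum_i\pi_iv_i$.
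\end{defn}

\begin{defn}
A diffusion auction is incentive-compatible (IC) if the report $(v_i,r_i)$ maximizes the utility of $i$ for all reports of the others. It is individually rational (IR) if bidding $v_i$ always gives her nonnegative utility.
\end{defn}

When $i$ changes her invitations, the buyers who remain reachable keep their reports. Our mechanisms are randomized, and they are IC and IR for every outcome of their random choices.

As in \cite{zzz}, the valuations are independent with priors $F_i$. The seller sees $F_i$ when $i$ joins, and $i$ cannot misreport it. She needs no information about buyers who have not joined. Each $F_i$ has either finite support or a positive continuous density on a compact interval. We assume no regularity, and no constant below depends on the supports. We write $\E[Y;\mathcal E]$ for $\E[Y\mathbf 1_{\mathcal E}]$. We use the following standard facts, in which $\varphi_i$ is the positive part of the ironed virtual valuation.

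\begin{theorem}[Myerson \cite{myerson}; see \cite{elkind} for finite supports]\label{myerson}
Each prior $F_i$ determines a nondecreasing right-continuous function $\varphi_i$ with $0\le\varphi_i(v)\le v$ and the following properties.
\begin{itemize}
\item[(a)] The optimal expected revenue from a fixed set $S$ of buyers, without diffusion, is $R(S)=\E\max_{i\in S}\varphi_i(v_i)$. With $k$ identical items and unit demand, it is the expected sum of the $k$ largest $\varphi_i(v_i)$.
\item[(b)] For every $p\ge 0$ we have $p\Pr[v_i\ge p]\le\E[\varphi_i(v_i);v_i\ge p]$. Equality holds if $p=\min\{v:\varphi_i(v)\ge\ell\}$ for some $\ell>0$.
\end{itemize}
\end{theorem}

We treat both objectives together through a \emph{score} $X_i=\sigma_i(v_i)$. The \emph{revenue score} is $\sigma_i=\varphi_i$ and the \emph{welfare score} is $\sigma_i(v)=v$. The benchmark $V(S)=\E\max_{i\in S}X_i$ is monotone and subadditive in $S$, and $R(S)\le V(S)$. For $\ell>0$ define
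\[
p_i(\ell)=\min\{v:\sigma_i(v)\ge\ell\},\qquad g_i(\ell)=\E[X_i;X_i\ge\ell],
\]
where $\min\emptyset=\infty$. Then $p_i(\ell)\ge\ell$, and Theorem~\ref{myerson}(b) gives
\begin{equation}\label{tail}
\Pr[v_i\ge p]\le g_i(\ell)/p\qquad\text{for all }p\ge p_i(\ell).
\end{equation}
Under truthful reports, let $\Gain$ be the expected payment of the winner if we use the revenue score, and her expected valuation if we use the welfare score. In both cases, offering the price $p_i(\ell)$ to buyer $i$ gains $g_i(\ell)$. Let $\Cost$ be the expected total reward paid to losers.

Following \cite{idm}, call $i$ \emph{critical} for $j$ if every path from $s$ to $j$ contains $i$. In particular, $i$ is critical for herself. This is the ancestor relation of a tree rooted at $s$, the dominator tree. Let $D_i$ be the set of buyers for whom $i$ is critical, and put
\[
O_i=N\setminus D_i,\qquad A_i=O_i\cup\{i\}.
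\]
Let $N_i(r)$ be the set of participants when $i$ invites only $r$. Thus $A_i=N_i(\emptyset)\subseteq N_i(r)$. For weights $g_j\ge0$ we write $g(S)=\sum_{j\in S}g_j$.

\begin{lemma}\label{graph}
Every network has the following properties.
\begin{itemize}
\item[(a)] The report of $i$ affects neither the set of buyers critical for $i$, nor $O_a$ for any such buyer $a$.
\item[(b)] Let $a\ne j$, let $a$ be critical for $j$, and let $j$ be critical for $b$. If $b\notin N_a(r)$, then $N_a(r)\cap D_j=\emptyset$.
\item[(c)] If $S\subseteq N$ is nonempty, then $S\subseteq A_i$ for some $i\in S$, or $N=A_i\cup A_j$ for some $i,j\in S$. Consequently, $\sum_{i:\,g(A_i)\le y}g_i\le2y$ for all nonnegative weights and all $y\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Simple paths from $s$ to $i$ use no invitation of $i$. The set $O_a$ consists of the buyers reached by paths from $s$ that avoid $a$, and these paths also avoid $i$.

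(b) A simple path from $s$ to $b$ meets $a$ before $j$, so its part after $j$ uses no invitation of $a$. If some buyer of $D_j$ is in $N_a(r)$, then so is $j$, and hence so is $b$.

(c) If $S$ is a chain in the dominator tree, take its deepest member $i$. Otherwise $D_i\cap D_j=\emptyset$ for some $i,j\in S$. For the last claim, take $S=\{i:g(A_i)\le y\}$.
\end{proof}

\section{Buyout Payment and Diffusion Index}

All our mechanisms share one form. Each buyer holds the right to buy the item at some price, and the seller may pay her to give up this right.

\begin{defn}[Buyout Auction]
A buyout auction assigns to each participant $i$ a price $P_i\in(0,\infty]$ and a buyout value $\theta_i\in[0,\infty)$. She wins if and only if her bid is at least $\max\{P_i,\theta_i\}$. She pays $P_i$ if she wins, and receives $(\theta_i-P_i)^+$ if she loses. We require that
\begin{itemize}
\item[B1:] $P_i$ and $\theta_i$ are independent of the bid of $i$;
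\item[B2:] $P_i$ is nonincreasing and $\theta_i$ is nondecreasing in the set that $i$ invites;
\item[B3:] at most one buyer wins.
\end{itemize}
\end{defn}

The decoupled payments of \cite{lhz} are here $P_i$ and $-(\theta_i-P_i)^+$. The next lemma is an instance of their characterization.

\begin{lemma}\label{ic}
Every buyout auction is IC and IR.
\end{lemma}
\begin{proof}
Fix the invitations of $i$. By B1, her bid only chooses between the utilities $v_i-P_i$ and $(\theta_i-P_i)^+$. The truthful bid gives the larger one, namely $(\max\{v_i,\theta_i\}-P_i)^+$. This is nonnegative, and by B2 it is largest when she invites all neighbors.
\end{proof}

We next define the quantity that decides who receives a finite price. For the rest of this section fix arbitrary weights $g_j\ge0$. Buyers of weight zero have no index and are omitted from sums that involve one.

\begin{defn}[Diffusion Index]
Let $g_i>0$, and let $a_1,\dots,a_d=i$ be the buyers critical for $i$, in order from the seller. Put $a_0=s$, $D_s=N$ and $B_h=D_{a_h}\setminus D_{a_{h+1}}$ for $0\le h<d$. Define
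\[
J_i=\prod_{h=0}^{d-1}\max\left\{1,\frac{3\,g(B_h)}{g(B_{h+1})+\dots+g(B_{d-1})+g_i}\right\}.
\]
The index of $i$ when she invites $r\subseteq r_i$ is
\[
I_i(r)=J_i\cdot\frac{g(N_i(r)\setminus O_i)}{g_i}.
\]
We write $I_i=I_i(r_i)=J_i\,g(D_i)/g_i$.
\end{defn}

By Lemma~\ref{graph}(a), buyer $i$ cannot influence $J_i$. Her index is large if she brings in much weight, or if the path to her passes heavy side branches. The following bound, of the same type as Kraft's inequality, says that most buyers have a large index. With $n$ unit weights, for example, at most $2n^{3/4}$ buyers have an index below $n^{1/4}$.

\begin{lemma}\label{kraft}
$\sum_{i\in N}\sqrt{g_i}/I_i\le2\sqrt{g(N)}$.
\end{lemma}
\begin{proof}
Assume $g(N)>0$, and delete all subtrees of weight zero from the dominator tree. For a buyer $j$ with parent $a$ let $q_j=g(D_j)/g(D_a)$. Let $q_j'=g_j/g(D_j)$ and $q'_s=0$. Define
\[
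f(q)=\sqrt q\,\min\left\{1,\frac{q}{3(1-q)}\right\},\qquad f(1)=1.
\]
The denominator in the $h$-th factor of $J_i$ is at most $g(D_{a_{h+1}})$. Also $g_i/g(N)=q_i'\prod_{h=1}^dq_{a_h}$. Therefore
\begin{equation}\label{walk}
\frac{\sqrt{g_i}}{2I_i\sqrt{g(N)}}\le\frac{q_i'}2\prod_{h=1}^df(q_{a_h}).
\end{equation}
At each node $a$ we have $q_a'+\sum_jq_j=1$, where $j$ ranges over the children of $a$. If $q\le1/2$, then $f(q)\le q/2$. At most one child has $q>1/2$, and for this child $f(q)\le\sqrt q\le(1+q)/2$. Hence $q_a'/2+\sum_jf(q_j)\le1$.

Consider a walk from $s$ that, at node $a$, selects $a$ with probability $q_a'/2$, moves to child $j$ with probability $f(q_j)$, and otherwise ends with no selection. The right side of \eqref{walk} is the probability of selecting $i$. These probabilities sum to at most one.
\end{proof}

In contrast, $J$ is small on average along any single chain.

\begin{lemma}\label{chain}
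Let $a_1,\dots,a_d$ be the buyers critical for $a_d$, in order from the seller. Then
\[
\sum_{h=1}^dg_{a_h}J_{a_h}^{1/7}\le2g(A_{a_d}).
\]
\end{lemma}
\begin{proof}
Put $w_k=g(B_k)$ and $g_{a_0}=0$, so that $g_{a_k}\le w_k$ for $k<d$. For $0\le k\le h\le d$ with $g_{a_h}>0$, let
\[
y_{k,h}=w_k+\dots+w_{h-1}+g_{a_h},\qquad
J_{k,h}=\prod_{j=k}^{h-1}\max\{1,3w_j/y_{j+1,h}\}.
\]
Let $\nu_k$ be the measure on $(0,\infty)$ with mass $g_{a_h}J_{k,h}^{1/7}$ at $y_{k,h}$ for each such $h\ge k$. We prove by downward induction on $k$ that $\nu_k((0,y])\le2y$ for all $y\ge0$. This is clear for $k=d$.

Let $k<d$. If $y<w_k$, only $h=k$ can contribute, and its contribution is at most $y$. Now let $y\ge w_k$, and put $\psi(u)=\max\{1,3w_k/u\}^{1/7}$. This function is nonincreasing, and $\int_0^\infty(\psi(u)-1)\,du=w_k/2$. Applying the induction hypothesis to the level sets of $\psi$ gives
\[
\nu_k((0,y])\le g_{a_k}+\int_{(0,y-w_k]}\psi\,d\nu_{k+1}
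\le w_k+2\int_0^{y-w_k}\psi(u)\,du
\le w_k+2(y-w_k)+w_k=2y.
\]
Finally, $J_{0,h}=J_{a_h}$ and $y_{0,h}=g(A_{a_h})\le g(A_{a_d})$. The lemma is the case $k=0$, $y=g(A_{a_d})$.
\end{proof}

\section{Near-Optimal Diffusion Auctions}

Fix one of the two scores and two parameters $\varepsilon\in(0,1/4]$ and $L\ge1$. A \emph{level} is an integer power of $1+\varepsilon$. Let $\hat X_i$ be $X_i$ rounded down to a level, with $\hat X_i=0$ if $X_i=0$. Each buyer gets an independent uniform number $U_i\in[0,1)$ and the \emph{key} $Z_i=\hat X_i(1+\varepsilon U_i)$. Keys rank buyers by rounded score and break positive ties at random. We say that $i$ \emph{clears} a set $S$ at level $\ell$ if
\[
Z_j<\ell(1+\varepsilon U_i)\qquad\text{for all }j\in S\setminus\{i\}.
\]
This event does not involve the bid of $i$.

At level $\ell$ we always use the weights $g_j=g_j(\ell)$, which depend on the priors and not on the bids. Define
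\[
H_i(\ell)=\ell+g(A_i),\qquad M_i(\ell)=H_i(\ell)/g_i(\ell).
\]
The ratio $M_i$ compares the market that $i$ cannot hide with $i$ herself. Level $\ell$ is \emph{open} to $i$ if
\[
g_i(\ell)>0,\qquad \ell\ge\varepsilon V(A_i),\qquad M_i(\ell)\ge L.
\]
Only finitely many levels are open to each buyer. We omit $\ell$ from the notation when it is fixed.

\begin{defn}[Index Auction]
Given reports $(v_i,r_i)_{i\in N}$, let $T=R(N)/\varepsilon^2$.
\begin{enumerate}
\item An option of $i$ is a pair $(\ell,r)$ with $r\subseteq r_i$ such that $\ell$ is open to $i$, $I_i(r)\ge M_i^{1/4}$ at level $\ell$, and $i$ clears $N_i(r)$ at level $\ell$.
\item The buyout value $\theta_i$ is the maximum of $\sqrt{\ell T}/M_i(\ell)^2$ over the levels $\ell\le T$ open to $i$. It is $0$ if there is no such level.
\item Buyer $i$ is blocked if some buyer $a$ has an option $(\ell,r)$ with $i\notin N_a(r)$ and $v_a\ge\max\{p_a(\ell),\theta_a\}$.
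\item If $i$ is blocked or has no option, then $P_i=\infty$. Otherwise $P_i$ is the minimum of $p_i(\ell)$ over her options.
\end{enumerate}
\end{defn}

Charging the lowest price that a buyer could obtain by inviting fewer neighbors is a device from \cite{zzz}. We first check incentives.

\begin{lemma}\label{valid}
The index auction is a buyout auction, and hence is IC and IR.
\end{lemma}
\begin{proof}
The levels open to $i$ do not depend on her report. Her options and $\theta_i$ do not depend on her bid. If she invites more buyers, then her set of options grows, and $T$ and $\theta_i$ do not decrease.

A buyer $a$ who blocks $i$ is critical for $i$, because $A_a\subseteq N_a(r)$. Whether $i\in N_a(r)$ does not depend on the report of $i$. If $i\notin N_a(r)$, her report also has no effect on whether $(\ell,r)$ is an option of $a$. By Lemma~\ref{graph}(a), she affects $\theta_a$ only through $T$. Thus her bid does not affect whether she is blocked, and more invitations can only unblock her. This proves B1 and B2.

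Suppose that distinct buyers $i$ and $a$ both win, with $Z_i\ge Z_a$. Let $(\ell,r)$ be a cheapest option of $a$. Since $v_a\ge p_a(\ell)$, we have $Z_a\ge\ell(1+\varepsilon U_a)>Z_j$ for all other $j\in N_a(r)$. So $i\notin N_a(r)$, and $a$ blocks $i$. This contradiction proves B3.
\end{proof}

From now on reports are truthful and the network is fixed. Then the indices, the open levels and the buyout values are not random. We assume $R(N)>0$, since otherwise all valuations are zero. We write $o(1)$ for a quantity that depends only on $\varepsilon$ and $L$ and tends to zero as $L\to\infty$ with $\varepsilon$ fixed.

If $\ell$ is open to $i$, we put $i$ in \emph{band} $h\ge0$ of level $\ell$ when $2^h\ell\le H_i<2^{h+1}\ell$. Since $g_i\le V(A_i)\le\ell/\varepsilon$, such a buyer satisfies
\begin{equation}\label{band}
M_i\ge\max\{L,\varepsilon2^h\}\ge(\varepsilon L2^h)^{1/2}.
\end{equation}

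\begin{lemma}\label{cost}
$\sum_i\theta_i\le o(1)\,R(N)$.
\end{lemma}
\begin{proof}
Fix $\ell$. By Lemma~\ref{graph}(c), band $h$ has total weight at most $2^{h+2}\ell$. So the sum of $1/M_i=g_i/H_i$ over this band is at most $4$. By \eqref{band}, the sum of $M_i^{-2}$ over all bands is at most $4\sum_{h\ge0}(\varepsilon L2^h)^{-1/2}=o(1)$. It remains to note that $\sum_{\ell\le T}\sqrt{\ell T}\le T/(1-(1+\varepsilon)^{-1/2})$.
\end{proof}

\begin{lemma}\label{clear}
For $i\in S$ and any level $\ell$,
\[
\Pr[i\text{ clears }S\text{ at }\ell]\le\frac{\ell+2V(S)}{\ell+g(S)}.
\]
\end{lemma}
\begin{proof}
Call this probability $\kappa$, and let $S'=S\setminus\{i\}$. Each $j\in S'$ clears $S'$ at $\ell$ with probability at least $\kappa$, since $U_j$ has the same distribution as $U_i$ and she faces a subset of the same opponents. This event is independent of $v_j$. If it occurs and $X_j\ge\ell$, then $j$ has the strictly largest key in $S'$, which can hold for only one $j$. Hence $\kappa g(S')\le V(S)$. Now add $\kappa g_i\le V(S)$ and $\kappa\ell\le\ell$.
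\end{proof}

The next lemma is the main step. The index limits the promises made at each level, and the buyout values make their effect summable over all low levels.

\begin{lemma}\label{block}
For every buyer $b$, the event that $b$ is blocked is independent of $(v_b,U_b)$ and has probability at most $\varepsilon^2+o(1)$.
\end{lemma}
\begin{proof}
The event involves only keys and valuations in sets $N_a(r)$ that exclude $b$, which gives independence. Blocking at a level above $T$ requires a valuation above $T$. Posting the price $T$ to all buyers earns at most $R(N)$, so this has probability at most $R(N)/T=\varepsilon^2$.

Fix a level $\ell$. Call $a$ a \emph{threat} if $\ell$ is open to $a$ and there is $r\subseteq r_a$ with $b\notin N_a(r)$ and $I_a(r)\ge M_a^{1/4}$. Only threats can block $b$ at this level, and the set of threats is not random. Let $a_1,\dots,a_d=b$ be the buyers critical for $b$. Every threat is some $a=a_k$ with $k<d$, and Lemma~\ref{graph}(b) gives $N_a(r)\setminus O_a\subseteq B_k$. By the weighted AM--GM inequality,
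\[
g_aM_a^{1/32}\le g_a\left(J_a\,\frac{g(B_k)}{g_a}\right)^{1/8}\le\frac78\,g_aJ_a^{1/7}+\frac18\,g(B_k).
\]
Suppose that band $h$ contains a threat, and let $a_m$ be its deepest one. Apply Lemma~\ref{chain} to $a_1,\dots,a_m$, and use $\sum_{k<m}g(B_k)\le g(A_{a_m})$. It follows that the sum of $g_aM_a^{1/32}$ over the threats before $a_m$ is at most $2g(A_{a_m})$. The term of $a_m$ herself is at most $g_{a_m}M_{a_m}=H_{a_m}$. The total is therefore at most $3\cdot2^{h+1}\ell$. Dividing each term by $H_a\ge2^h\ell$, we get
\begin{equation}\label{threats}
\sum_{\text{threats }a\text{ in band }h}M_a^{-1+1/32}\le6.
\end{equation}

To block $b$ at $\ell$, a threat $a$ must clear $A_a$ at $\ell$ and have $v_a\ge\max\{p_a(\ell),\theta_a\}$. These two events are independent. By Lemma~\ref{clear}, the bound $V(A_a)\le\ell/\varepsilon$ and \eqref{tail},
\begin{equation}\label{one}
\Pr[a\text{ blocks }b\text{ at }\ell]\le\frac{3\ell}{\varepsilon H_a}\cdot\frac{g_a}{\max\{\ell,\theta_a\}}=\frac3{\varepsilon M_a}\cdot\frac{\ell}{\max\{\ell,\theta_a\}}.
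\end{equation}
For $\ell\le T$, the last factor is at most $\min\{1,M_a^2\sqrt{\ell/T}\}$. Since $\min\{1,x\}\le x^{1/128}$, this is at most $M_a^{1/64}(\ell/T)^{1/256}$. By \eqref{band} and \eqref{threats}, the probability that $b$ is blocked at some level $\ell\le T$ is at most
\[
\frac{18}\varepsilon\sum_{\ell\le T}(\ell/T)^{1/256}\sum_{h\ge0}(\varepsilon L2^h)^{-1/128}.
\]
Both series are geometric, and the expression is at most $o(1)$.
\end{proof}

To measure the size of a single buyer, let $S_i$ be the set of participants with the same prior as $i$, and put
\[
\mu=\max_{i\in N}\frac{V(S_i)}{|S_i|}.
\]
We always have $\mu\le\max_i\E X_i$. If the priors are identical, then $\mu=V(N)/|N|$.

\begin{theorem}\label{large}
For every $\varepsilon\in(0,1/4]$ there are $L$ and $C$, depending only on $\varepsilon$, with the following property. For either score, every network and all independent priors, the index auction is IC and IR and satisfies
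\[
\Gain\ge(1-10\varepsilon)V(N)-C\mu,\qquad\Cost\le\varepsilon^2R(N).
\]
\end{theorem}
\begin{proof}
Write $V=V(N)$. By Lemma~\ref{cost} we may take $L$ so large that $\sum_i\theta_i\le\varepsilon^2R(N)$. This bounds the cost.

Call $b$ \emph{minor} if $V(A_b)\le\varepsilon V$. If $b$ is not minor, then $P_b\ge\varepsilon^2V\ge\theta_b$. She therefore faces a posted price that is independent of $v_b$ and is either infinite or of the form $p_b(\ell)$. Her contribution to the gain is $\E[X_b;b\text{ wins}]$. Minor buyers contribute a nonnegative amount.

Let $b^*$ have the largest key, and let $X^*$ be her score. Almost surely she is unique unless all scores are zero. We have $\E X^*\ge V/(1+\varepsilon)\ge(1-\varepsilon)V$ and
\[
\Gain\ge\E[X^*;\ b^*\text{ is not minor and wins}].
\]
Let $\ell_b$ be the least level that is at least $\varepsilon V$ and at which $b$ clears $N$. It is independent of $v_b$. If $b=b^*$ and $X^*\ge2\varepsilon V$, then $\hat X_b\ge\varepsilon V$ and $b$ clears $N$ at $\hat X_b$, so $X_b\ge\ell_b$.

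We bound the \emph{loss} $\E[X^*;\mathcal E]$ for five events $\mathcal E$, each taken outside the preceding ones. We will twice use the following fact. If each event $\mathcal E_b$ depends only on $(v_b,U_b)$, then
\begin{equation}\label{solo}
\Pr[\text{no }\mathcal E_j\text{ occurs}]\cdot\sum_b\E[X_b;\mathcal E_b]\le\sum_b\E[X_b;\text{only }\mathcal E_b\text{ occurs}]\le V.
\end{equation}

\emph{Case 1: $X^*<2\varepsilon V$ or $b^*$ is minor.} If $i$ and $j$ are minor, then $V(A_i\cup A_j)\le2\varepsilon V<V$. By Lemma~\ref{graph}(c), the minor buyers, if any, all lie in $A_i$ for one minor $i$. The loss is at most $2\varepsilon V+\varepsilon V=3\varepsilon V$.

\emph{Case 2: $\ell_{b^*}>2V/\varepsilon$.} Then $X^*\ge V/\varepsilon$. Moreover, $b^*$ fails to clear $N$ at the level just below $\ell_{b^*}$, so another buyer also has score at least $V/\varepsilon$. By Markov's inequality, $\Pr[\max_jX_j\ge V/\varepsilon]\le\varepsilon$. Independence and \eqref{solo} bound the loss by
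\[
\varepsilon\sum_b\E[X_b;X_b\ge V/\varepsilon]\le\frac{\varepsilon V}{1-\varepsilon}\le2\varepsilon V.
\]

\emph{Case 3: $b^*$ is blocked.} Let $Z^*=\max_jZ_j$, and let $z\ge0$ be least with $\Pr[Z^*\le z]\ge\varepsilon$. If $z=0$, then $X^*=0$ whenever $Z^*\le z$. If $z>0$, then $\Pr[Z^*\le z]=\varepsilon$, because $Z^*$ has no positive atom. In both situations,
\[
\E[X^*;Z^*\le z]\le(1+\varepsilon)\,\varepsilon\,\E Z^*\le(1+\varepsilon)^2\varepsilon V\le2\varepsilon V.
\]
By \eqref{solo}, $\sum_b\E[X_b;Z_b>z]\le V/\varepsilon$. Lemma~\ref{block} now bounds the loss when $Z^*>z$ by $(\varepsilon^2+o(1))V/\varepsilon$. The loss in this case is at most $(3\varepsilon+o(1))V$.

In the remaining cases $\ell_{b^*}\in[\varepsilon V,2V/\varepsilon]$. This interval contains at most $K=1+\log_{1+\varepsilon}(2/\varepsilon^2)$ levels. We may ignore a buyer $b$ at a level with $g_b(\ell)=0$, since then $X_b\ge\ell$ has probability zero.

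\emph{Case 4: $M_{b^*}\ge L$ and $I_{b^*}<M_{b^*}^{1/4}$ at level $\ell_{b^*}$.} Fix a level $\ell$ in the interval and let $H=\ell+g(N)$. A buyer $b$ with $M_b\ge L$ and $I_b<M_b^{1/4}$ satisfies
\[
g_b=\sqrt{g_b}\sqrt{H_b/M_b}\le\frac{\sqrt{g_b}}{I_b}\sqrt H\,L^{-1/4}.
\]
By Lemma~\ref{kraft}, these buyers have total weight at most $2HL^{-1/4}$. The loss from $b$ at this level is at most $g_b\Pr[b\text{ clears }N\text{ at }\ell]$, which is at most $3Vg_b/(\varepsilon H)$ by Lemma~\ref{clear}. Over all levels the loss is at most $6KL^{-1/4}V/\varepsilon=o(1)V$.

\emph{Case 5: $M_{b^*}<L$ at level $\ell_{b^*}$.} Fix a level $\ell$ in the interval. A buyer with $M_b<L$ has $g_b>\ell/L$ and $g(A_b)<Lg_b\le LV\le L\ell/\varepsilon$. By Lemma~\ref{graph}(c), there are at most $2L^2/\varepsilon$ such buyers. Keys do not depend on the network, so symmetry within $S_b$ gives $\E[X_b;b=b^*]\le V(S_b)/|S_b|\le\mu$. The loss is at most $C\mu$ with $C=2KL^2/\varepsilon$.

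Outside these five cases, $b=b^*$ is neither minor nor blocked, $(\ell_b,r_b)$ is one of her options, and $v_b\ge p_b(\ell_b)$. So she wins. Subtracting the losses from $\E X^*$ gives $\Gain\ge(1-9\varepsilon-o(1))V-C\mu$. The theorem follows for $L$ large enough.
\end{proof}

Thus, if $\mu\le\varepsilon V(N)/C$, the revenue score earns at least $(1-12\varepsilon)R(N)$ after all rewards are paid. With identical priors the rewards can be dropped altogether.

\begin{corollary}\label{iid}
For every $\delta>0$ there is $n_0$ with the following property. For identical priors and either score, there is an IC and IR diffusion auction that never pays a buyer and has $\Gain\ge(1-\delta)V(N)$ on every network with $|N|\ge n_0$. The number $n_0$ does not depend on the prior.
\end{corollary}
\begin{proof}
Run the index auction with all $\theta_i=0$. Lemmas~\ref{valid}, \ref{cost} and \ref{clear} remain true, as do \eqref{threats} and \eqref{one} at every level. Let $\eta=\E X_i$. If $\ell$ is open to $a$, then $\ell\ge\varepsilon\eta$ and $M_a\ge\ell/\eta$. Together with \eqref{band}, this gives $M_a\ge(\varepsilon L2^h\ell/\eta)^{1/3}$ in band $h$. A buyer is therefore blocked with probability at most
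\[
\frac{18}\varepsilon\sum_{\ell\ge\varepsilon\eta}\ \sum_{h\ge0}(\varepsilon L2^h\ell/\eta)^{-1/96}\le o(1).
\]
So Lemma~\ref{block} also holds, and the proof of Theorem~\ref{large} gives $\Gain\ge(1-10\varepsilon-C/|N|)V(N)$. Take $\varepsilon=\min\{1/4,\delta/20\}$ and $n_0\ge2C/\delta$.
\end{proof}

\section{Constant Approximation and Necessary Rewards}

Theorem~\ref{large} is weak only when some buyer alone is worth a constant fraction of the benchmark. We now give a simpler buyout auction for that situation. Let $\eta_i=\E X_i$, $\eta^*=\max_{i\in N}\eta_i$ and $\rho=\max_{i\in N}R(\{i\})$. Note that $\rho\le\min\{\eta^*,R(N)\}$. As in \cite{kawasaki}, order the participants by their distance from the seller, with ties broken by a fixed order of names.

\begin{defn}[Scale Auction]
The scale of a buyer with $\eta_i>0$ is $\lfloor\log_2\eta_i\rfloor$. The first buyer of each scale is a candidate. Each buyer has an independent coin that succeeds with probability $\alpha=1/1000$, and a candidate is active if her coin succeeds.
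\begin{enumerate}
\item If $i$ is active and $\eta_i\le\rho$, then $\theta_i=\sqrt{\eta_i\rho}/80$. Otherwise $\theta_i=0$.
\item If $i$ is active and no earlier active buyer $a$ bids at least $\max\{p_a(\eta_a/2),\theta_a\}$, then $P_i=p_i(\eta_i/2)$. Otherwise $P_i=\infty$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{scale}
The scale auction is IC and IR, and it satisfies $\Gain\ge\eta^*/8000$ and $\Cost\le\rho/16000$.
\end{lemma}
\begin{proof}
Shortest paths to $i$ and to the buyers before her use no invitation of $i$. So she cannot change who precedes her, or in which order. She affects $P_i$ and $\theta_i$ only through $\rho$, which is independent of her bid and nondecreasing in her invitations. This gives B1 and B2. A winner makes all later prices infinite, which gives B3.

Assume $\rho>0$, since otherwise all valuations are zero. The candidates have distinct scales, so summing over them gives
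\[
\sum_{a:\,\eta_a\le\rho}\sqrt{\eta_a/\rho}\le1+\sum_{j\ge0}2^{-j/2}<5,\qquad
\sum_{a:\,\eta_a>\rho}\rho/\eta_a\le1+\sum_{j\ge0}2^{-j}=3.
\]
Hence $\Cost\le5\alpha\rho/80=\rho/16000$.

For every $p>0$ we have $\Pr[v_a\ge p]\le R(\{a\})/p\le\min\{\eta_a,\rho\}/p$. An active buyer $a$ therefore reaches the bid in step 2 with probability at most $80\sqrt{\eta_a/\rho}$ if $\eta_a\le\rho$, and at most $2\rho/\eta_a$ otherwise.

Let $b$ be the candidate of the highest scale. Then $\eta_b\ge\eta^*/2\ge\rho/2$, so $\theta_b\le\eta_b/2\le p_b(\eta_b/2)$. She is active with probability $\alpha$. Independently of her coin and her valuation, an earlier buyer makes her price infinite with probability at most $\alpha(400+6)<1/2$. Since $g_b(\eta_b/2)\ge\eta_b/2\ge\eta^*/4$, the gain is at least $\alpha\eta^*/8$.
\end{proof}

\begin{theorem}\label{constant}
There are an absolute constant $c>0$ and an IC and IR diffusion auction such that, on every network and for all independent priors, the expected revenue is at least $c\,R(N)$ and the expected social welfare is at least $c\,\E\max_{i\in N}v_i$.
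\end{theorem}
\begin{proof}
Take $\varepsilon=1/40$ in Theorem~\ref{large}, and let $\lambda=1/(1+16000C)$. For a fixed score, run the index auction with probability $\lambda$ and the scale auction otherwise. The mixture has $\Cost\le R(N)$. Since $\mu\le\eta^*$ and $\rho\le\eta^*$, it also satisfies
\[
\Gain-\Cost\ge\lambda\left(\frac{V(N)}2-C\eta^*\right)+(1-\lambda)\frac{\eta^*}{16000}=\frac\lambda2V(N).
\]
With the revenue score, its expected revenue is at least $\lambda R(N)/2$. With the welfare score, its expected welfare is at least $(\lambda/2)\,\E\max_iv_i$ and its expected revenue is at least $-R(N)$.

Use the welfare score with probability $\lambda/8$ and the revenue score otherwise. The expected revenue is at least $(7\lambda/16-\lambda/8)R(N)$, and the expected welfare is at least $(\lambda^2/16)\,\E\max_iv_i$. All random choices are independent of the reports, so IC and IR are preserved. We may take $c=\lambda^2/16$.
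\end{proof}

The standard device of partitioning buyers at random extends the theorem to several items.

\begin{corollary}\label{units}
For $k$ identical items and unit-demand buyers, there is an IC and IR diffusion auction that obtains a $c/e$ fraction of both Myerson's revenue and the optimal expected social welfare, on every network and for all independent priors.
\end{corollary}
\begin{proof}
Assign each buyer independently to a uniformly random item. Sell each item by Theorem~\ref{constant} on the whole network, treating the buyers assigned to other items as having bid zero and a prior concentrated at zero. Such buyers have infinite prices and receive nothing. Each buyer's utility thus comes from a single auction, which is IC and IR. For either score, each of the $k$ highest-ranked buyers is the highest in her group with probability at least $(1-1/k)^{k-1}\ge1/e$. The claim follows from Theorem~\ref{myerson}(a).
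\end{proof}

For identical priors, the scale auction can be replaced by offering the price $p_i(\eta_i/2)$ to a fixed neighbor $i$ of the seller, which gains at least $\eta^*/2$. Combined with the auction of Corollary~\ref{iid}, this gives Theorem~\ref{constant} with no rewards and hence never a deficit. For general priors, rewards cannot be avoided. In particular, no choice of reserve prices in CWM gives a constant ratio.

\begin{prop}\label{necessary}
Consider a randomized diffusion auction that is IC and IR in expectation over its random choices and never pays a buyer. For every $n$ there is a path with at most $n$ buyers and uniform priors on which its expected welfare, and hence its expected revenue, is at most $10R(N)/\sqrt n$.
\end{prop}
\begin{proof}
Let $v_i$ be uniform on $[0,n^i]$, and let $G_m$ be the path $s\to1\to\dots\to m$. Let $\pi(v)$ be the probability that buyer $m$ wins in $G_m$ with valuation $v$, and let $q_m=\E\,\pi(v_m)$. By IR and Myerson's payment identity \cite{myerson}, her expected utility at valuation $v$ is at least $\int_0^v\pi(u)\,du$. Her ex ante utility is therefore at least
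\[
n^m\int_0^1(1-y)\,\pi(n^my)\,dy\ge n^m\int_{1-q_m}^1(1-y)\,dy=n^mq_m^2/2.
\]
In $G_n$ she can produce $G_m$ by inviting nobody, so her utility in $G_n$ is at least as large. She is never paid, so she wins in $G_n$ with probability at least $q_m^2/2$. Hence $\sum_{m=1}^nq_m^2\le2$, and $q_m\le\sqrt{2/n}$ for some $m$. On this path $G_m$ the expected welfare is at most $n^{m-1}+n^m\sqrt{2/n}$, while $R(N)\ge n^m/4$. The ratio is at most $4/n+4\sqrt{2/n}\le10/\sqrt n$.
\end{proof}

\section{Conclusions}

We have shown that reaching the buyers of an unknown network through invitations costs the seller only a constant factor in revenue and in social welfare. In large markets the loss in either objective can be made arbitrarily small. The diffusion index limits how many buyers on a path hold a promise, and the payment for losing lets the seller withdraw the promises that have become cheap.

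The numbers $L$ and $C$ in our proof are polynomial in $1/\varepsilon$, but of very high degree, and the best constant in Theorem~\ref{constant} remains unknown. We also do not know whether, for nonidentical priors, a constant ratio is possible with no deficit at any valuation profile. A further direction is to extend the diffusion index to heterogeneous items.

\end{document}
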